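\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sc}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Control Barrier Function Quadratic Programs with Input Bounds and Optimal Lipschitz Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Safety-critical controllers are often computed by a quadratic program (QP) that combines a control Lyapunov function with control barrier functions. With one barrier of relative degree one and no input bounds, the resulting feedback is locally Lipschitz. With input bounds or several barriers it need not be. This paper gives an explicit QP whose solution is locally Lipschitz under strict feasibility alone, for any number of barriers and input bounds. It satisfies every constraint exactly, and its distance from the nominal input is at most $1+\ep$ times the least possible. The price of this guarantee is then determined. For $N$ variables, $p$ constraints and feasibility margin $\rho$, the best possible Lipschitz constant with respect to the constraint data is $\rho^{-1}\sqrt{\min\{N,\log_2p\}/\ep}$, up to absolute constants. Finally, we characterize the input polyhedra for which the unmodified single-barrier filter of an admissible nominal input is always locally Lipschitz: they are those of dimension at most two and those with no obtuse dihedral angle.
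\end{abstract}

\begin{IEEEkeywords}
Control barrier function, Quadratic program, Input constraints, Lipschitz continuity, Safety
\end{IEEEkeywords}

\section{Introduction}

A controller for a safety-critical system must respect state constraints and actuator limits while departing as little as possible from a desired input. It should also be a Lipschitz function of the state, so that closed-loop trajectories are unique and measurement errors are amplified by a bounded factor. These requirements compete: when two active constraints are almost parallel, their intersection moves much faster than the constraints do, and it carries the optimal input along. The purpose of this paper is to determine how much optimality must be given up for regularity, and to make that exchange within a quadratic program (QP).

\subsection{Background}

Ames, Xu, Grizzle and Tabuada \cite{AXGT} combine a relaxed control Lyapunov function (CLF) condition and a control barrier function (CBF) condition in a QP. Their Theorem~3 shows that the solution is locally Lipschitz when there is one barrier, it has relative degree one, and the input is unconstrained. They leave open the case of input bounds, which both of their automotive examples require.

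For general strictly convex QPs, Lipschitz continuity follows from linear independence of the active constraints \cite{Hager}, or from strict feasibility together with a constant rank condition \cite{Liu}. Strict feasibility alone is not enough, as Robinson showed \cite{Rob82}. Mestres, Allibhoy and Cort\'es \cite{MAC} establish the weaker regularity that survives, and show that closed-loop solutions may fail to be unique. Even for one barrier, box constraints and diagonal weights, the recent analysis in \cite{ASJ} asserts Lipschitz continuity only on regions with a fixed active set.

Several authors therefore replace the QP by another controller. The closest work is that of Agrawal, Lee and Panagou \cite{ALP}, who obtain a Lipschitz law by projecting onto a ball inscribed in the feasible set. This can alter a nominal input that was already safe. Wu et al.\ \cite{Wu} reshape the feasible set to restore a constraint qualification. Smooth feasible feedbacks are given by the universal formula of Mestres, Cort\'es and Sontag \cite{MCS} and by weighted centroids \cite{OCAC}. Softening the barrier constraints gives a Lipschitz QP \cite{ATJ}, but allows them to be violated. In set-valued analysis, a classical construction with Steiner points gives a Lipschitz selection within twice the optimal distance \cite[Ch.~9]{AF}. Thus regular safe feedbacks are known to exist. To our knowledge, the regularity attainable at a prescribed relative accuracy has not been determined.

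\subsection{Contributions}

Theorem~\ref{thm:main} extends the Lipschitz theorem of \cite{AXGT} to any number of barriers and input bounds, with strict feasibility in place of the relative degree condition. The controller solves the original QP augmented by nonnegative \emph{reserve} variables. It is exactly safe and optimal within a factor $1+\ep$. The tolerance $\ep$ may depend on the state, and may vanish wherever the active constraints are independent. Under the hypotheses of \cite{AXGT} one can take $\ep\equiv0$ and recover their controller.

Theorem~\ref{thm:sharp} gives matching upper and lower bounds on the Lipschitz constant of a rule that maps constraint data to a feasible input that is optimal within a factor $1+\ep$. The bounds hold for all $N,p\ge2$, $0<\ep\le1$ and $\rho>0$. The lower bound applies to every such rule, however it is computed. The QP of Theorem~\ref{thm:main} attains the optimal order when $p\le2^N$, and a Gaussian average of QP solutions attains it otherwise.

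Theorem~\ref{thm:poly} concerns the unmodified safety filter with one barrier and an admissible nominal input. It identifies exactly the input polyhedra for which no loss of optimality is needed. Boxes are among them.

\subsection{Organization and Notation}

Section~\ref{sec:setup} states the problem and gives a motivating example. Sections~\ref{sec:qp}, \ref{sec:sharp} and \ref{sec:poly} prove the three theorems, and Section~\ref{sec:conc} concludes.

\emph{Notation:} The Euclidean norm is $|\cdot|$, the $\ell_1$ norm is $\|\cdot\|_1$, and $t_+=\max\{t,0\}$. The vector of ones is $\one$, and vector inequalities are componentwise. The Euclidean projection onto a closed convex set $K$ is $\Pi_K$. For $D=(A,b)\in\R^{p\times N}\times\R^p$, where $A$ has rows $a_i^\top$, we set $\|D\|=\max_i(|a_i|+|b_i|)$.

\section{QPs with Several Barriers and Input Bounds}\label{sec:setup}

\subsection{Problem Setup}

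Consider $\dot x=f(x)+g(x)u$ on an open set $X\subset\R^n$, with $f,g$ locally Lipschitz and $u\in\R^m$. For $z=(u,\delta)\in\R^N$, let
\begin{equation}\tag{QP}\label{QP}
z^*(x)=\argmin_{z}\ \tfrac12z^\top H(x)z+F(x)^\top z\qquad\text{s.t.}\quad G(x)z\le c(x).
\end{equation}
The $p$ rows of the constraint may include a relaxed CLF condition and any number of reciprocal barrier conditions, zeroing barrier conditions and input bounds, in the sense of \cite{AXGT}:
\begin{align*}
L_fV+L_gVu+c_3V&\le\delta, & L_fB_k+L_gB_ku&\le\alpha_k(h_k),\\
L_fh_k+L_gh_ku&\ge-\alpha_k(h_k), & A_0(x)u&\le b_0(x).
\end{align*}
Omitting $\delta$ and the CLF row gives a safety filter. We take $p\ge2$, appending the row $0\le1$ if necessary.

\begin{assumption}\label{as}
The functions $H,F,G,c$ are locally Lipschitz on $X$. For each $x\in X$, the matrix $H(x)$ is symmetric positive definite, and $G(x)z<c(x)$ for some $z$.
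\end{assumption}

\begin{remark}
The CLF row can always be made strict by increasing $\delta$. Strict feasibility is equivalent to feasibility under all sufficiently small perturbations of the data. It cannot be replaced by feasibility: the scalar constraint $xu\le-|x|$ is solvable for every $x\in\R$, but has no solution continuous at $0$.
\end{remark}

Let $z_0=-H^{-1}F$ be the unconstrained minimizer, which we call the nominal input, and put
\[
v=H^{1/2}(z-z_0),\qquad D(x)=(A,b)=(GH^{-1/2},\,c-Gz_0).
\]
Inversion and the square root are smooth on positive definite matrices, so $z_0$, $H^{\pm1/2}$ and $D$ are locally Lipschitz in $x$. In these coordinates, \eqref{QP} asks for the point $v^*(D)$ of least norm in $K(D)=\{v:Av\le b\}$. Write $d=d(D)=|v^*(D)|$.

\begin{definition}
For $\ep\in[0,1]$, a point $v$, and the corresponding $z$, is \emph{$\ep$-optimal} if $v\in K(D)$ and $|v|\le(1+\ep)d$.
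\end{definition}

If the nominal input is feasible, it is the only $\ep$-optimal input. In general, $(v-v^*)^\top v^*\ge0$ on $K(D)$, so every $\ep$-optimal point satisfies
\begin{equation}\label{close}
|v-v^*|^2\le|v|^2-d^2\le3\ep d^2 .
\end{equation}

\subsection{Motivation}

The next example adds a box constraint to a QP of the kind treated in \cite[Thm.~3]{AXGT}. It uses the mechanism of \cite{Rob82} and \cite[Ex.~2]{ALP}, and shows that it also limits every approximate solution. On $X=\{x\in\R^2:x_2<1\}$, take
\[
\dot x_1=-x_1,\qquad \dot x_2=-x_2+u_1+x_1u_2,\qquad u\in[-1,1]^2,
\]
with $V=|x|^2$, $c_3=1$, $h=1-x_2$, $B=1/h$, $\alpha(h)=h$, $H=I$ and $z_0=(2,0,0)$. The CLF and barrier rows are equivalent to
\[
2x_2(u_1+x_1u_2)-|x|^2\le\delta,\qquad u_1+x_1u_2\le\phi(x_2):=x_2+(1-x_2)^3 .
\]
Here $L_gB\neq0$. Also $\phi>0$ on $X$, so $(u,\delta)=(0,1)$ is strictly feasible.

\begin{proposition}\label{prop:ex}
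In this example, the optimal input is not Lipschitz on any neighborhood of the origin. For $0<\ep\le2^{-10}$, the input of every $\ep$-optimal feedback has Lipschitz constant at least $1/(32\sqrt\ep)$ on $[0,\frac12]\times[0,\frac18]$.
\end{proposition}

\begin{proof}
Let $0<t\le\frac12$. At $x=(t,0)$ we have $z^*=(1,0,0)$. Since $\phi(0)=1$ and $\phi(y)\le1-y$ on $[0,\frac18]$, there is $y\in(0,t^2/2]$ with $\phi(y)=1-t^2/2$. At $x'=(t,y)$ the point $z=(1,-t/2,0)$ is feasible, the bound $u_1\le1$ and the barrier row are active, and
$z_0-z=\frac12(1,0,0)+\frac12(1,t,0)$. Hence $z=z^*(x')$.

At both states $d^2\le\frac43$, so by \eqref{close} an $\ep$-optimal point is within $2\sqrt\ep$ of $z^*$. The difference quotient of $u_2$ between $x$ and $x'$ is therefore at least $(t-8\sqrt\ep)/t^2$. For $\ep=0$ let $t\to0$. For $\ep>0$ take $t=16\sqrt\ep$.
\end{proof}

\section{A Lipschitz Continuous QP}\label{sec:qp}

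\subsection{Reserve Variables}

We let each constraint keep a reserve, which it gives up gradually as its multiplier grows. Put $\ell=\lceil\log_2p\rceil$. For $\beta,\gamma\ge0$, consider
\begin{equation}\tag{Reserve QP}\label{RQP}
\begin{aligned}
\min_{v,\zeta}\quad&\frac12|v|^2+\frac12\sum_{i=1}^p\sum_{j=0}^{\ell-1}\big(\zeta_{ij}-2^{-j/2}\gamma\big)^2\\
\text{s.t.}\quad&a_i^\top v+\beta\sum_{j=0}^{\ell-1}2^{j/2}\zeta_{ij}\le b_i,\qquad\zeta_{ij}\ge0\qquad\text{for all }i,j .
\end{aligned}
\end{equation}
For any $\beta$ and $\gamma$, the feasible values of $v$ are exactly the points of $K(D)$. Thus neither feasibility nor safety depends on the tuning. The geometric weights are a piecewise quadratic analogue of the exponential smoothing of a maximum \cite{Nes}. They produce the logarithmic dependence on $p$ in Section~\ref{sec:sharp}.

\begin{definition}
A point $w$ has \emph{margin} $\rho>0$ for $D$ if $Aw+\rho\one\le b$. A number $\Lambda>0$ is a \emph{condition bound} for $D$ if there are such $w$ and $\rho$ with $|w|\le\Lambda\rho$.
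\end{definition}

For strictly feasible $D$, one condition bound is
\begin{equation}\label{Lam}
\Lambda_0(D)=\min\{|(y,t)|:\ Ay-tb\le-\one,\ t\ge1\},
\end{equation}
as is seen by taking $w=y/t$ and $\rho=1/t$. Given a tolerance $\ep$ and a condition bound $\Lambda$, we choose
\begin{equation}\label{tune}
\kappa=\sqrt{\frac{\ep}{6\ell}},\qquad\beta=\frac\kappa\Lambda,\qquad\gamma=3\kappa d .
\end{equation}
Let $\Sigma\subset X$ be the set of states at which the rows of $G(x)$ that are active at $z^*(x)$ are linearly dependent.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{as} holds. Let $\ep:X\to[0,1]$ be positive on $\Sigma$, with $\sqrt\ep$ locally Lipschitz; any constant in $(0,1]$ qualifies. Let $\Lambda(x)$ be a locally Lipschitz condition bound for $D(x)$; the function $\Lambda_0(D(x))$ qualifies. Let $v(x)$ be obtained from \eqref{RQP} with the parameters \eqref{tune}. Then the feedback
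\[
z_\ep(x)=z_0(x)+H(x)^{-1/2}v(x)
\]
is locally Lipschitz on $X$, satisfies all constraints of \eqref{QP}, and is $\ep(x)$-optimal. In particular, $z_\ep(x)=z^*(x)$ whenever $\ep(x)=0$ or $z_0(x)$ is feasible.
\end{theorem}

\subsection{Proof of Lipschitz Continuity}

Three lemmas are needed. The first is Robinson's error bound \cite{Rob75}, and the second goes back to Hager \cite{Hager}. We prove the forms used here.

\begin{lemma}\label{lem:err}
If $w$ has margin $\rho$ for $D'$, then for all $v\in K(D)$,
\[
\dist(v,K(D'))\le\max\{1,|v|\}\,(|v|+|w|)\,\|D-D'\|/\rho .
\]
On the open set of strictly feasible data, $d$ is locally Lipschitz and $v^*$ is continuous.
\end{lemma}

\begin{proof}
The point $v$ violates each row of $D'$ by at most $e=\max\{1,|v|\}\|D-D'\|$. Hence $v+\frac e{e+\rho}(w-v)\in K(D')$, which gives the estimate. Near a strictly feasible datum, one point $w$ has a fixed margin for all data, and $|v^*|\le|w|$. Applying the estimate to $v^*(D)$ and exchanging $D$ and $D'$ shows that $d$ is Lipschitz there. If $D_k\to D$, every limit point of the bounded sequence $v^*(D_k)$ lies in $K(D)$ and has norm $d(D)$, so it equals $v^*(D)$.
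\end{proof}

\begin{lemma}\label{lem:licq}
(a) A continuous map on a convex set that agrees at each point with one of finitely many $L$-Lipschitz maps is $L$-Lipschitz.

(b) If $K(D_0)\ne\emptyset$ and the rows active at $v^*(D_0)$ are linearly independent, then $v^*$ is defined and Lipschitz near $D_0$.
\end{lemma}

\begin{proof}
(a) Call the map $\Phi$. By continuity, a piece that differs from $\Phi$ at $y$ also differs from it near $y$. Hence $|\Phi(y')-\Phi(y)|\le L|y'-y|$ for all $y'$ near $y$. This bounds the Dini derivatives along every segment, and the claim follows.

(b) Let $I$ be the active set. A small step from $v^*(D_0)$ in a direction $y$ with $A_Iy=-\one$ is strictly feasible, so $v^*$ is continuous near $D_0$. The active set $J$ at nearby data is then contained in $I$, and $v^*=A_J^\top(A_JA_J^\top)^{-1}b_J$, read as $0$ if $J=\emptyset$. These finitely many expressions are smooth near $D_0$, and (a) applies.
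\end{proof}

Let the \emph{relaxed problem} be \eqref{RQP} without the constraints $\zeta_{i0}\ge0$. For $\beta>0$ all its rows are linearly independent, because $\zeta_{i0}$ occurs in the $i$th row only and the remaining bounds involve distinct variables. The main step is to show that the deleted constraints hold automatically.

\begin{lemma}\label{lem:key}
Let $w$ have margin $\rho$ for $D$, and let $\bar d\ge d$ and $\Lambda>0$ satisfy $\max\{|w|,\bar d\}\le\Lambda\rho$. Let $0<\ep\le1$, $\beta=\kappa/\Lambda$ and $\gamma=3\kappa\bar d$. Then the relaxed problem and \eqref{RQP} have the same solution. This solution and the multipliers $\lambda\in\R^p$ of the first $p$ rows of the relaxed problem satisfy
\[
|v|\le d+\tfrac12\ep\bar d,\qquad\|\lambda\|_1\le3\Lambda\bar d=\gamma/\beta .
\]
\end{lemma}

\begin{proof}
The optimality conditions of the relaxed problem give $\lambda\ge0$ and
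\begin{equation}\label{kkt}
v=-A^\top\lambda,\qquad\zeta_{i0}=\gamma-\beta\lambda_i,\qquad\zeta_{ij}=2^{-j/2}(\gamma-2^j\beta\lambda_i)_+\quad(j\ge1).
\end{equation}
Put $r=\beta\gamma$, so that $\ell r=\ep\bar d/(2\Lambda)\le\rho/2$. If $\lambda_i>0$, complementary slackness gives
\begin{equation}\label{slack}
b_i-a_i^\top v=r-\beta^2\lambda_i+\sum_{j=1}^{\ell-1}(r-2^j\beta^2\lambda_i)_+\le\ell r .
\end{equation}
Suppose that $Aw'+\rho'\one\le b$. Then
\[
\rho'\|\lambda\|_1\le\lambda^\top(b-Av)+\lambda^\top A(v-w')\le\ell r\|\lambda\|_1-|v|^2+v^\top w',
\]
and therefore
\begin{equation}\label{basic}
|v|^2+(\rho'-\ell r)\|\lambda\|_1\le|v|\,|w'| .
\end{equation}
First take $w'=(1-t)v^*+tw$ with $t=\ell r/\rho$, and $\rho'=\ell r$. This yields $|v|\le|w'|\le d+\ell r\Lambda=d+\frac12\ep\bar d$. Next take $w'=w$ and $\rho'=\rho$. This yields $\|\lambda\|_1\le2|v||w|/\rho\le3\Lambda\bar d$. By \eqref{kkt}, $\zeta_{i0}\ge0$ for every $i$, so the solution of the relaxed problem also solves \eqref{RQP}.
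\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Problem \eqref{Lam} is a least-norm problem, and it is strictly feasible: take a large multiple of $(w,1)$ with $Aw<b$. By Lemma~\ref{lem:err}, $\Lambda_0(D(x))$ and $d(D(x))$ are locally Lipschitz. Hence so are $\beta(x)$ and $\gamma(x)$.

Where $\ep(x)>0$, Lemma~\ref{lem:key} applies with $\bar d=d$, since $d\le|w|\le\Lambda\rho$. Where $\ep(x)=0$, we have $\beta=\gamma=0$, and both problems have the solution $(v^*,0)$. Thus at every state $v(x)$ is $\ep(x)$-optimal and $(v,\zeta)$ solves the relaxed problem.

After translating $\zeta_{ij}$ by $2^{-j/2}\gamma$, the relaxed problem is a least-norm problem whose data are locally Lipschitz in $x$. If $\ep(x)>0$, all its rows are independent. If $\ep(x)=0$, its active rows are the rows $(a_i^\top,0)$ active at $v^*$, together with bounds on distinct variables $\zeta_{ij}$. These are independent because $x\notin\Sigma$. In both cases, Lemma~\ref{lem:licq}(b) shows that $(v,\zeta)$ is Lipschitz near $x$.
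\end{proof}

\begin{corollary}
Under the feedback of Theorem~\ref{thm:main}, the closed-loop system has a unique maximal solution in $X$ from every initial state. All input bounds and barrier inequalities hold along it.
\end{corollary}

The invariance arguments of \cite{AXGT} therefore apply to each barrier.

\begin{remark}
With one barrier, $L_gB\ne0$ and no input bounds, the two rows of \eqref{QP} are independent. Strict feasibility is then automatic and $\Sigma=\emptyset$, so $\ep\equiv0$ gives the Lipschitz assertion of \cite[Thm.~3]{AXGT}. In general, $\Sigma$ is closed in $X$ by continuity of $v^*$. A smooth cutoff for $\sqrt\ep$ therefore makes $z_\ep=z^*$ outside any prescribed neighborhood of $\Sigma$. A constant $\ep$ requires no knowledge of $\Sigma$.
\end{remark}

\begin{remark}
The parameters \eqref{tune} use the optimal values of two auxiliary QPs. These can be avoided if every $D(x)$ has a point of margin $\rho$ and norm at most $R>0$, with $\rho$ and $R$ known. Lemma~\ref{lem:key} with $\Lambda=R/\rho$, $\bar d=R$ and a constant $\ep>0$ then gives a single QP with constant $\beta$ and $\gamma$. By the same proof its solution is locally Lipschitz and safe, with the additive guarantee $|v|\le d+\ep R/2$.
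\end{remark}

\section{The Optimal Lipschitz Constant}\label{sec:sharp}

Let $\Sc_\rho$ be the set of data that have a point of margin $\rho$ in the closed unit ball. Under Assumption~\ref{as}, the data over any compact set of states lie in some $\Sc_\rho$ after a rescaling of $v$. An \emph{$\ep$-optimal rule} is a map $\pi:\Sc_\rho\to\R^N$ such that $\pi(D)$ is $\ep$-optimal for each $D$. Let $L^*$ be the infimum of the Lipschitz constants of such rules, with respect to the norm $\|\cdot\|$ on data.

\begin{theorem}\label{thm:sharp}
For all $N,p\ge2$, $0<\ep\le1$ and $\rho>0$,
\[
\frac1{23\rho}\sqrt{\frac{\min\{N,\log_2p\}}\ep}\ \le\ L^*\ \le\ \frac{28}\rho\sqrt{\frac{\min\{N,\log_2p\}}\ep}.
\]
\end{theorem}

The theorem follows from the three propositions below. By Lemma~\ref{lem:err},
\begin{equation}\label{dlip}
d(D)\le1,\qquad|d(D)-d(D')|\le2\|D-D'\|/\rho\qquad(D,D'\in\Sc_\rho).
\end{equation}

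\subsection{Upper Bound in the Number of Constraints}

\begin{proposition}
With $\Lambda=2/\rho$ in \eqref{tune}, the solution $v$ of \eqref{RQP} is an $\ep$-optimal rule with Lipschitz constant at most $25\rho^{-1}\sqrt{(\log_2p)/\ep}$.
\end{proposition}

\begin{proof}
The number $\Lambda$ is a condition bound throughout $\Sc_{\rho/2}$. On that set, Lemma~\ref{lem:key} shows that $v$ is $\ep$-optimal, $|v|\le\frac32$ and $\|\lambda\|_1\le\gamma/\beta\le3\Lambda$. Let $D,D'\in\Sc_\rho$ and $\Delta=\|D-D'\|$. If $\Delta>\rho/2$, then $|v-v'|\le3\le6\Delta/\rho$, which suffices.

Otherwise the segment $D+t(D'-D)$, $t\in[0,1]$, lies in $\Sc_{\rho/2}$. Along it $\beta$ is constant, while $d$, $v$ and $\zeta$ are Lipschitz by Lemmas~\ref{lem:err} and \ref{lem:licq}. By \eqref{kkt}, so is $\lambda$. Fix $t\in(0,1)$ at which all these functions are differentiable. By \eqref{dlip} on $\Sc_{\rho/2}$, we have $|\dot d|\le2\Lambda\Delta$, and hence $\ell|\dot r|\le\Delta$.

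A nonnegative function has derivative zero where it vanishes. Thus $\dot\lambda_i=0$ outside $I=\{i:\lambda_i>0\}$, and $\dot\zeta_{ij}=0$ whenever $\zeta_{ij}=0$. For $i\in I$, by \eqref{kkt}, the indices $j\ge1$ with $\zeta_{ij}>0$ are $1,\dots,q_i-1$ for some $q_i\in\{1,\dots,\ell\}$. Differentiating the equality in \eqref{slack} gives
\[
a_i^\top\dot v=e_i\dot\lambda_i+\eta_i,\qquad e_i=\beta^2(2^{q_i}-1),\qquad\eta_i=\dot b_i-\dot a_i^\top v-q_i\dot r,
\]
where $|\eta_i|\le\frac52\Delta$. Differentiating $v=-A^\top\lambda$ and multiplying by $\dot v$ gives
\begin{equation}\label{energy}
|\dot v|^2=-\dot v^\top\dot A^\top\lambda-\sum_{i\in I}\dot\lambda_i(e_i\dot\lambda_i+\eta_i)\le3\Lambda\Delta|\dot v|+\sum_{i\in I}\frac{\eta_i^2}{4e_i}.
\end{equation}

It remains to bound $\sum_I1/e_i$. If $I\neq\emptyset$, then $\gamma>0$. If $q_i<\ell$, then $\zeta_{iq_i}=0$, which means $2^{-q_i}\le\beta\lambda_i/\gamma$. If $q_i=\ell$, then $2^{-q_i}\le1/p$. Consequently
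\[
\sum_{i\in I}\frac1{e_i}\le\frac2{\beta^2}\sum_{i\in I}2^{-q_i}\le\frac2{\beta^2}\Big(\frac{\beta\|\lambda\|_1}\gamma+1\Big)\le\frac4{\beta^2}.
\]
Now \eqref{energy} yields
\[
|\dot v|\le3\Lambda\Delta+\frac{5\Delta}{2\beta}\le10\Lambda\Delta\sqrt{\ell/\ep}.
\]
Integrate over $t$ and use $\ell\le\frac32\log_2p$.
\end{proof}

\subsection{Upper Bound in the Number of Variables}

To remove the dependence on $p$, we average the exact solution over random perturbations of the nominal input. This is an instance of Gaussian smoothing \cite{NS}, and is related to the Steiner point \cite{AF}. Let $\xi$ be a standard Gaussian vector in $\R^N$.

\begin{proposition}
The map $\pi(D)=\E\,\Pi_{K(D)}(\sigma\xi)$, with $\sigma=d(D)\sqrt{\ep/N}$, is an $\ep$-optimal rule with Lipschitz constant at most $28\rho^{-1}\sqrt{N/\ep}$.
\end{proposition}

\begin{proof}
Write $K=K(D)$. By convexity, $\pi(D)\in K$. For $y\in\R^N$ put $e=\Pi_K(y)-v^*$. The projection inequality gives $e^\top\Pi_K(y)\le e^\top y$, so
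\[
|\Pi_K(y)|^2-d^2=2e^\top\Pi_K(y)-|e|^2\le|y|^2 .
\]
By Jensen's inequality, $|\pi(D)|^2\le d^2+N\sigma^2=(1+\ep)d^2$. Thus $\pi$ is $\ep$-optimal.

Let $D'\in\Sc_\rho$, with associated $K',d',\sigma'$, and let $\Delta=\|D-D'\|$. We may assume $d\ge d'$, and also $d>0$, since otherwise both values of $\pi$ are zero. The function
\[
\psi(y)=\tfrac12\dist(y,K')^2-\tfrac12\dist(y,K)^2
\]
is continuously differentiable, with $\nabla\psi=\Pi_K-\Pi_{K'}$. Both distances are at most $d+|y|$. Both projections have norm at most $1+|y|$, so by Lemma~\ref{lem:err} the distances differ by at most $(1+|y|)(2+|y|)\Delta/\rho$. With $\chi=|\xi|/\sqrt N$ we have $|\sigma\xi|\le d\chi\le\chi$, and therefore
\[
|\psi(\sigma\xi)|\le2d(1+\chi)^3\Delta/\rho .
\]
Since $\E\chi^6=(N+2)(N+4)/N^2\le6$, Minkowski's inequality gives $(\E(1+\chi)^6)^{1/2}\le(1+6^{1/6})^3<13$. For a unit vector $\omega$, Gaussian integration by parts and the Cauchy--Schwarz inequality give
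\[
\omega^\top\E\,\nabla\psi(\sigma\xi)=\frac1\sigma\E\big[(\omega^\top\xi)\,\psi(\sigma\xi)\big]\le\frac{26\,d\Delta}{\sigma\rho}=\frac{26\Delta}\rho\sqrt{\frac N\ep}.
\]
This bounds $|\E\,\Pi_K(\sigma\xi)-\E\,\Pi_{K'}(\sigma\xi)|$. Finally, $\Pi_{K'}$ is nonexpansive, so \eqref{dlip} gives
$|\E\,\Pi_{K'}(\sigma\xi)-\E\,\Pi_{K'}(\sigma'\xi)|\le|\sigma-\sigma'|\sqrt N\le2\Delta/\rho$.
\end{proof}

\subsection{Lower Bound}

The proof averages over the vertices of a cube, as in Assouad's lemma in statistics \cite{Ass}.

\begin{proposition}
Every $\ep$-optimal rule has Lipschitz constant at least $(16\rho)^{-1}\sqrt{k/\ep}$, where $k=\min\{N-1,\lfloor\log_2p\rfloor\}$.
\end{proposition}

\begin{proof}
Write $v=(v_0,y,y')\in\R\times\R^k\times\R^{N-1-k}$, and put $\tau=\frac14\sqrt{\ep/k}$ and $\theta=4\sqrt{\ep/k}$. For $s\in\{\pm1\}^k$, let $D_s$ consist of the rows
\[
2\rho\,(-v_0+\theta\,\omega^\top y)\le2\rho\,\big(-\tfrac14+\theta\tau\,\omega^\top s\big),\qquad\omega\in\{\pm1\}^k,
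\]
with the first row repeated to reach a total of $p$. Then
\[
K(D_s)=\{v:\ v_0\ge\tfrac14+\theta\|y-\tau s\|_1\}.
\]
The point $(\frac34,\tau s,0)$ lies in the unit ball and has margin $\rho$, so $D_s\in\Sc_\rho$. The point $(\frac14,\tau s,0)$ is feasible, so $d(D_s)\le\frac14\sqrt{1+\ep}$.

Let $v_0(s)$ and $y(s)$ be the components returned by an $\ep$-optimal rule at $D_s$. Then $v_0(s)\le\frac14(1+\ep)^{3/2}\le\frac14(1+2\ep)$. Feasibility now gives
\[
\|y(s)-\tau s\|_1\le\frac\ep{2\theta}=\frac{k\tau}2,\qquad\text{and hence}\qquad s^\top y(s)\ge\frac{k\tau}2 .
\]
So for some $j$, the average of $s_jy_j(s)$ over $s$ is at least $\tau/2$. Pairing the vertices that differ only in coordinate $j$, we find one pair $s,s'$ with $y_j(s)-y_j(s')\ge\tau$. For this pair $\|D_s-D_{s'}\|=4\rho\theta\tau$. The Lipschitz constant is thus at least $1/(4\rho\theta)$.
\end{proof}

Since $k\ge\frac12\min\{N,\log_2p\}$ and $16\sqrt2<23$, Theorem~\ref{thm:sharp} is proved.

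\begin{remark}
The data $D_s$ come from an ordinary safety filter. Take $\dot x=u$ in $\R^N$, the nominal input $(-2,0,0)$, the linear zeroing barriers $h_\omega(x)=2\rho\,(1,-\theta\omega,0)^\top x$, and $\alpha(h)=h$. Then $D_s$ is the datum at the safe state $x=(\frac74,-\tau s,0)$.
\end{remark}

\section{Input Sets That Need No Modification}\label{sec:poly}

The nominal input in Proposition~\ref{prop:ex} violates the input bounds. We now ask when an admissible nominal input restores the regularity of the exact filter. Let $U\subset\R^m$ be a polyhedron with nonempty interior, whose facets $U_i$ have outer unit normals $\nu_i$. Two facets are \emph{adjacent} if they meet in a face of dimension $m-2$, and their dihedral angle is \emph{obtuse} if $\nu_i^\top\nu_j>0$. With a single barrier row $a^\top u\le b$, the filter is
\[
u^*(k,a,b)=\argmin\{|u-k|^2:\ u\in U,\ a^\top u\le b\}.
\]
We consider it on the set
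\[
\Theta=\{(k,a,b)\in U\times\R^m\times\R:\ a^\top w<b\ \text{for some }w\in U\}.
\]

\begin{theorem}\label{thm:poly}
The map $u^*$ is locally Lipschitz on $\Theta$ if and only if $m\le2$ or $U$ has no obtuse dihedral angle.
\end{theorem}

We use a classical fact about such polyhedra (cf.\ \cite{Cox}).

\begin{lemma}\label{lem:cox}
If $m\ge3$ and $U$ has no obtuse dihedral angle, then $\nu_i^\top\nu_j\le0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Take $u\in U_j\setminus U_i$, and let $u+t\nu_i$, $t>0$, be its projection onto the hyperplane of $U_i$. This point satisfies the inequalities of all facets adjacent to $U_i$, and these inequalities define $U_i$ within its hyperplane. Hence $u+t\nu_i\in U$. Since $u\in U_j$, this forces $\nu_j^\top\nu_i\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\emph{Sufficiency.} Each point of $\Theta$ has a bounded convex relative neighborhood $W$ on which $b-a^\top w\ge\sigma$ and $|k-w|\le M$, for a fixed interior point $w$ of $U$ and constants $\sigma,M>0$. On $W$ the map $u=u^*$ is continuous by Lemma~\ref{lem:err}, and $|u-w|\le M$ because projections are nonexpansive.

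Fix a point of $W$. Let $I$ index the facets containing $u$, let $\mathcal N$ be the cone generated by $\{\nu_i\}_{i\in I}$, and let $P$ be the orthogonal projector onto $\mathcal N^\perp$. The optimality conditions give
\[
k-u=\lambda a+\nu,\qquad\lambda\ge0,\quad\nu\in\mathcal N .
\]
If $\lambda=0$, then $u=\Pi_U(k)=k$. If $P=0$, then $u$ is a vertex of $U$.

Suppose that $\lambda>0$ and $P\neq0$. Then $a^\top u=b$. Moreover $\nu_i^\top\nu_j\le0$ for distinct $i,j\in I$: for $m\ge3$ this is Lemma~\ref{lem:cox}, and for $m\le2$ the set $I$ has at most one element. Put $y=(u-k)-P(u-k)$. Since $k\in U$, we have $\nu_i^\top y\ge0$ for $i\in I$. Write $y=y^+-y^-$, where $y^\pm$ are nonnegative combinations of disjoint subsets of $\{\nu_i\}_{i\in I}$. Then $0\le y^\top y^-\le-|y^-|^2$, so $y\in\mathcal N$. It follows that
\[
Pa-a=(\nu+y)/\lambda\in\mathcal N,
\]
and hence $(Pa-a)^\top(u-w)\ge0$. Therefore
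\[
\sigma\le a^\top(u-w)\le(Pa)^\top(u-w)\le M|Pa| .
\]
Let $k_I$ be the projection of $k$ onto the intersection of the hyperplanes of the facets in $I$. Then $k_I=u+\lambda Pa$, so
\[
u=k_I-\frac{(a^\top k_I-b)\,Pa}{\max\{|Pa|^2,(\sigma/M)^2\}} .
\]
For each $I$ the right side is Lipschitz on $W$. Together with the map $k$ and the vertices, these are finitely many Lipschitz maps, and Lemma~\ref{lem:licq}(a) applies.

\emph{Necessity.} Let $m\ge3$, and let $U_1,U_2$ be adjacent with $\mu=\nu_1^\top\nu_2\in(0,1)$. Place the origin in the relative interior of $U_1\cap U_2$. Near the origin, $U$ is defined by $\nu_1^\top u\le0$ and $\nu_2^\top u\le0$. Choose a unit vector $e$ orthogonal to both normals.

Small positive multiples of $t_1=\mu\nu_1-\nu_2$ and $t_2=\mu\nu_2-\nu_1$ lie in $U$, and $t_1^\top t_2=\mu^3-\mu<0$. Fix $s>0$ with $k=st_2\in U$. Fix $\eta>0$ so small that $a=t_2-\eta(\nu_1+\nu_2)$ satisfies $a^\top t_1<0$. Then $(k,a,0)\in\Theta$. For $\lambda$ near $s$, the vector
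\[
k-\lambda a=(s-\lambda)t_2+\lambda\eta(\nu_1+\nu_2)
\]
is a positive combination of $\nu_1$ and $\nu_2$. For such $\lambda$ and small $t>0$, the optimality conditions, with barrier multiplier $\lambda$, show that
\[
u^*(k,\ a+te,\ -\lambda t^2)=-\lambda te .
\]
Two distinct values of $\lambda$ give the difference quotient $1/t$, while the data tend to $(k,a,0)$ as $t\to0$.
\end{proof}

\begin{corollary}
Let $U$ be a box with nonempty interior, and let the cost have a constant positive diagonal weight. Suppose that the barrier row and the nominal feedback $k:X\to U$ are locally Lipschitz, and that at each state some input in $U$ satisfies the barrier inequality strictly. Then the exact safety filter is locally Lipschitz.
\end{corollary}

\begin{proof}
Rescaling the coordinates makes the weight the identity and maps $U$ to another box, all of whose dihedral angles are right angles.
\end{proof}

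For admissible nominal inputs and strictly feasible data, this gives the regularity across changes of active set that is not established in \cite{ASJ}. By contrast, Theorem~\ref{thm:poly} shows that the conclusion can fail for the constraint $\|u\|_1\le1$ whenever $m\ge3$.

\section{Conclusions}\label{sec:conc}

Strict feasibility suffices for a QP-based controller that is locally Lipschitz, exactly safe and optimal within a factor $1+\ep$, for any number of barriers and input bounds. The best Lipschitz constant compatible with this accuracy has order $\rho^{-1}\sqrt{\min\{N,\log_2p\}/\ep}$. For one barrier and an admissible nominal input, the dihedral angles of the input set decide whether the exact filter is always regular.

Two limits of these results should be noted. The factor $\ep^{-1/2}$ is necessary even for a feedback designed for one fixed planar system, but the factor involving $N$ and $p$ is proved necessary only for rules acting on the constraint data. Also, when $\log p$ is much larger than $N$, the optimal order is attained here by an average of QP solutions. We do not know whether a single explicit QP attains it in that regime.

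\end{document}
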